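\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\rm D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\om}{\omega_{eq}}
\newcommand{\im}{\mathrm{i}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A SHORT PROOF OF THE LINEAR GROWTH BOUNDS\\ FOR THE LAMB-CHAPLYGIN DIPOLE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

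\begin{document}
\maketitle

\noindent\textsc{Abstract.} Numero and Ventura proved that the two-dimensional Euler flow linearized at the Lamb-Chaplygin dipole grows at most quadratically in $L^2$, and they classified its Jordan chains. We give a short proof of both results. The linearized energy is nonnegative on perturbations of the core with zero circulation and impulse, by Poincar\'e's inequality for their Cauchy transform. Conservation of energy and impulse then bounds the time derivative of the $L^2$ norm directly. The growth estimate needs no index count, coercivity estimate or compactness argument, and the spectral statements follow from it.

\section{Introduction}
In a frame where the fluid at infinity has velocity ${\bf c}=(1,0)$, the vorticity of a planar ideal flow obeys
\begin{equation}\label{Euler}
\partial_t\omega+(u[\omega]+{\bf c})\cdot\nabla\omega=0,\qquad u[\omega]:=\frac{x^\perp}{2\pi|x|^2}*\omega,\qquad x^\perp:=(-x_2,x_1).
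\end{equation}
For compactly supported $f$ we have $u[f]=\nabla^\perp Gf$, where $Gf:=\frac1{2\pi}\log|\cdot|*f$.

Let $\D$ be the unit disk, $J_n$ the Bessel functions of the first kind, $k$ the first positive zero of $J_1$, and $A:=2k/J_0(k)$. The Lamb-Chaplygin dipole is the steady solution of \eqref{Euler} with vorticity and stream function
\begin{equation}\label{dipole}
\om=AJ_1(kr)\sin\theta\,{\bf 1}_\D,\qquad
\psi_{eq}:=G\om-x_2=\begin{cases}-k^{-2}\om& r\le1,\\ (r^{-1}-r)\sin\theta& r>1.\end{cases}
\end{equation}
The function $\om$ is Lipschitz on $\R^2$. The velocity $u_{eq}:=\nabla^\perp\psi_{eq}$ is $C^1$, bounded together with its gradient, and tangent to $\partial\D$.

We refer to \cite{MvH} for the history of this solution. Its orbital stability under odd symmetry and a sign condition is due to Abe and Choi \cite{AC}; see \cite{LSZ,ACJQ} for later developments. For perturbations without symmetry, Li, Song and Zhou \cite{LSZ} excluded unstable eigenvalues, and Numero and Ventura \cite{NV} obtained growth bounds for the linearized problem
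\begin{equation}\label{linear}
\partial_tw=-u_{eq}\cdot\nabla w-u[w]\cdot\nabla\om,\qquad w(0)=w_0 .
\end{equation}
Fix $p>2$, let $X:=L^1(\R^2)\cap L^p(\R^2)$, and write $\|\cdot\|$ for the $L^2$ norm. The main theorem of \cite{NV} is the following.

\begin{thm}[Numero--Ventura]\label{thm1}
There are constants $C>c>0$ with the following property. Let $w_0\in X$, let $\mu:=\pi^{-1}\int_\D w_0$, and let $w\in C^0(\R,X)$ solve \eqref{linear}. Then, for all $t>0$,
\begin{equation}\label{upper}
\|w(t)\|\le\|w_0\|+C\Big[\|w_0\|\,t+|\mu|\,t^2+\|w_0{\bf 1}_{\R^2\setminus\D}\|_X\,(t+t^2)\Big].
\end{equation}
If $w_0$ vanishes outside $\D$, then also
\begin{equation}\label{lower}
\|w(t)\|\ge c|\mu|\,t^2-C\|w_0\|\,t .
\end{equation}
For some data with $\mu=0$, the norm $\|w(t)\|$ grows linearly.
\end{thm}

The difficulty lies in the data belonging to $L^2_0(\D)$, the space of complex square-integrable functions on $\D$ with zero mean, which we extend by zero. On this space the generator of \eqref{linear} is
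\begin{equation}\label{defL}
\sL=\cJ\cH,\qquad \cJ:=-u_{eq}\cdot\nabla,\qquad \cH:={\rm Id}+\cK,\qquad \cK f:=k^2\Big(Gf-\frac1\pi\int_\D Gf\Big)\Big|_\D .
\end{equation}
This is the operator $\sL$ of \cite{NV}, where $Gf|_\D$ is described, up to a constant, by a Dirichlet-to-Neumann boundary condition. The second theorem of \cite{NV} concerns its spectrum.

\begin{thm}[Numero--Ventura]\label{thm2}
On $L^2_0(\D)$:
\begin{enumerate}
\item the spectrum of $\sL$ lies in $\im\R$, and every nonzero eigenvalue is semisimple;
\item ${\rm Ker}(\sL^n)={\rm Ker}(\sL)\oplus\spn\{\om,\partial_\theta\om\}$ for all $n\ge2$. Thus, up to linear combinations, $0$ carries exactly two Jordan chains, both of length $2$, and $\sL$ is linearly unstable.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of both theorems. We first compare it with earlier work.
\begin{enumerate}[leftmargin=0pt,labelsep=0.5em,itemindent=2em]
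\item The proof in \cite{NV} diagonalizes $\cH$, counts its negative directions and establishes a coercivity estimate. It then shows, by contradiction and weak compactness, that orbits starting in ${\rm Ran}(\sL)$ are bounded, and concludes with the uniform boundedness principle. We use none of these steps. We do take from \cite{NV} the reduction to the disk, the factorization \eqref{defL}, the two Jordan chains and the subspace $Z$ below. Everything we need about them is proved here.

\item The conclusions of Lemma \ref{lem:sign}, on the sign of the energy, are contained in \cite{NV}, where they come from the index count. For odd perturbations, related coercivity estimates under an impulse constraint appear in \cite{LSZ}, following Weinstein \cite{W}, and in \cite{AJQZ}. The first identity in \eqref{H} is also used in \cite{LSZ}. Our proof of Lemma \ref{lem:sign} is different. It draws on the classical link between Dirichlet eigenvalues and the Cauchy transform on the disk; see \cite{AH,AKL}.

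\item It is known that a nonnegative but degenerate energy allows at most linear growth. This is a case of the polynomial bounds of Lin and Zeng \cite[Theorem 2.2]{LZ}. For the indefinite $\cH$ at hand, those bounds give $O(t^5)$, as noted in \cite{NV}. We do not use their theory.
\end{enumerate}

The idea of the proof is to estimate $\cH w$ before $w$. Let $w(t)=e^{t\sL}f$. The increment $w(t)-f$ has zero impulse, and on such functions $\|\cH y\|^2\le M\langle\cH y,y\rangle$. Conservation of energy then gives $\|\cH w(t)\|\le C\|f\|$. Since
\[
\tfrac12\tfrac{\rm d}{{\rm d}t}\|w\|^2=\Re\langle\cJ\cK w,\cH w\rangle
\]
and $\cJ\cK$ is bounded, $\|w(t)\|$ grows at most linearly. The kernel of $\cH$ never has to be controlled.

Section \ref{sec:sym} collects the identities that come from symmetry. Section \ref{sec:dyn} carries out the argument above and deduces both theorems. Besides standard facts on the Laplacian and on bounded perturbations of groups, we use only the first two Dirichlet eigenspaces of the disk.

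\section{Symmetries of the Lamb-Chaplygin dipole}\label{sec:sym}
We first fix the functional setting. Let $\phi_t$ be the flow of $u_{eq}$ and $T(t)f:=f\circ\phi_{-t}$. The flow preserves area and leaves $\D$ invariant. Hence $T(t)$ is a strongly continuous group of isometries on each of $X$, $L^2(\D)$ and $L^2_0(\D)$. Its generator on $L^2(\D)$ is the skew-adjoint operator $\cJ$. The $C^1$ functions with compact support in the open disk are dense and invariant, so they form a core. Therefore ${\rm Dom}(\cJ)=\{f: u_{eq}\cdot\nabla f\in L^2(\D)\}\supset H^1(\D)$.

The operator $G$ is symmetric on $L^2(\D)$ and maps it boundedly into $H^2_{loc}(\R^2)$. So $\cH$ is bounded and self-adjoint on $L^2_0(\D)$, and $\cJ\cK$ is bounded. By the bounded perturbation theorem \cite[Section III.1]{EN}, $\sL=\cJ+\cJ\cK$ generates a strongly continuous group on $L^2_0(\D)$, with domain ${\rm Dom}(\cJ)\cap L^2_0(\D)$.

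Define the space of perturbations with zero circulation and zero impulse,
\[
Z:=\{f\in L^2_0(\D):\ \langle f,x_1\rangle=\langle f,x_2\rangle=0\}.
\]

\begin{lem}\label{lem:sym}
For $j=1,2$ we have
\begin{align}
\cH\om&=k^2x_2,&\cH\partial_\theta\om&=k^2x_1,&\cH\partial_j\om&=0,\label{H}\\
\sL\om&=\partial_1\om,&\sL\partial_\theta\om&=-\partial_2\om,&\sL\partial_j\om&=0.\label{L}
\end{align}
Moreover, ${\rm Ran}(\sL)\subseteq Z$.
\end{lem}
\begin{proof}
By \eqref{dipole}, $\om+k^2G\om=k^2x_2$ in $\D$. Since $\om$ is Lipschitz with compact support, $G$ commutes with $\partial_\theta$ and $\partial_j$ on it. Differentiating and subtracting means gives \eqref{H}. Next, $\nabla^\perp\om=-k^2u_{eq}$ in $\D$, that is,
\[
k^2\cJ x_2=\partial_1\om,\qquad k^2\cJ x_1=-\partial_2\om .
\]
Together with \eqref{H}, this gives \eqref{L} and $\cH\cJ x_j=0$. Hence $\langle\sL f,x_j\rangle=-\langle f,\cH\cJ x_j\rangle=0$.
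\end{proof}

\section{Linearized dynamics around the dipole}\label{sec:dyn}

\subsection{Passing to the unit disk}\label{sec:red}
Let $\cB f:=-u[f]\cdot\nabla\om=-{\rm div}(\om u[f])$. H\"older's inequality gives $\|u[f]\|_{L^\infty}\le C\|f\|_X$. Thus $\cB$ is bounded from $X$ to $X$ and from $X$ to $L^2_0(\D)$. In particular, \eqref{linear} has a unique solution in $C^0(\R,X)$, characterized by
\begin{equation}\label{mild}
w(t)=T(t)w_0+\int_0^tT(t-s)\cB w(s)\dd s .
\end{equation}
For $f\in L^2_0(\D)$ we have $\cB f=\nabla Gf\cdot\nabla^\perp\om=\cJ\cK f$. Also, $u[{\bf 1}_\D]=x^\perp/2$ in $\D$, so $\cB{\bf 1}_\D=-\frac12\partial_\theta\om$.

Split the solution as
\begin{equation}\label{split}
w=\widetilde w+b,\qquad b(t):=\mu{\bf 1}_\D+w_{ext}(t),\qquad w_{ext}(t):=T(t)(w_0{\bf 1}_{\R^2\setminus\D}).
\end{equation}
Then $b(t)=T(t)b(0)$ and $\widetilde w(0)\in L^2_0(\D)$. Subtracting $b$ from \eqref{mild} shows that $\widetilde w(t)$ stays in $L^2_0(\D)$ and is the mild solution of $\partial_t\widetilde w=\sL\widetilde w+\cB b$. By \eqref{L}, $e^{t\sL}\partial_\theta\om=\partial_\theta\om-t\,\partial_2\om$. Duhamel's formula therefore reads
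\begin{equation}\label{Duhamel}
\widetilde w(t)=e^{t\sL}\widetilde w(0)-\frac\mu2\,t\,\partial_\theta\om+\frac\mu4\,t^2\,\partial_2\om+R(t),\qquad R(t):=\int_0^te^{(t-s)\sL}\cB w_{ext}(s)\dd s .
\end{equation}
It remains to estimate $e^{t\sL}$.

\subsection{The sign of the energy}
Recall that the first Dirichlet eigenfunction of $\D$ is radial. The second eigenvalue is $k^2$, and its eigenspace is
\[
E:=\spn\{J_1(kr)e^{\pm\im\theta}\}=\spn\{\partial_1[J_0(kr)],\partial_2[J_0(kr)]\};
\]
see \cite[Section 1.2.5]{He}. Hence
\begin{equation}\label{Poincare}
\|\nabla v\|^2\ge k^2\|v\|^2\quad\text{for all $v\in H^1_0(\D)$ orthogonal to the radial functions,}
\end{equation}
with equality only if $v\in E$.

\begin{lem}\label{lem:sign}
If $f\in Z$, then $\langle\cH f,f\rangle\ge0$. Equality implies that $f\in{\rm K}:=\spn\{\partial_1\om,\partial_2\om,J_0(kr)\}$.
\end{lem}
\begin{proof}
Both $Z$ and $\cH$ are invariant under rotations. So the angular Fourier modes of $f$ lie in $Z$, and $\langle\cH f,f\rangle$ is the sum of their contributions. It thus suffices to treat $f=g(r)e^{\im m\theta}$. Complex conjugation changes $m$ into $-m$ and preserves $Z$, ${\rm K}$ and the quadratic form. We may therefore assume that $m\ge-1$ and $m\ne1$.

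Write $z=x_1+\im x_2$ and consider the Cauchy transform
\[
v(z):=4\,\partial_zGf(z)=\frac1\pi\int_\D\frac{f(\zeta)}{z-\zeta}\dd^2\zeta,\qquad v\in H^1_{loc}(\R^2),\qquad \partial_{\bar z}v=f .
\]
For $|z|>1$ we have $v(z)=\pi^{-1}\sum_{n\ge0}z^{-n-1}\int_\D\zeta^nf$. These moments vanish for $n\le1$ because $f\in Z$, and for $n\ge2$ because $n+m\neq0$. Hence $v$ vanishes outside the disk, so $v\in H^1_0(\D)$. Moreover, $v$ has angular mode $m-1\ne0$, so \eqref{Poincare} applies to it. Integration by parts gives
\[
\|\nabla v\|^2=4\|\partial_{\bar z}v\|^2=4\|f\|^2,\qquad \|v\|^2=4\langle v,\partial_zGf\rangle=-4\langle f,Gf\rangle .
\]
Since $f$ has zero mean, we conclude that
\[
4\langle\cH f,f\rangle=\|\nabla v\|^2-k^2\|v\|^2\ge0 .
\]
If equality holds, then $v\in E$, so $f=\partial_{\bar z}v$ is a linear combination of second derivatives of $J_0(kr)$. These all lie in ${\rm K}$, because $\partial_2[J_0(kr)]$ is a multiple of $\om$ and $\Delta[J_0(kr)]=-k^2J_0(kr)$.
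\end{proof}

The sign alone gives the quantitative estimate that we need.

\begin{lem}\label{lem:CS}
There is $M>0$ such that $\|\cH y\|^2\le M\langle\cH y,y\rangle$ for all $y\in Z$.
\end{lem}
\begin{proof}
The number $I:=\langle\om,x_2\rangle=\langle\partial_\theta\om,x_1\rangle$ is nonzero because $J_1>0$ on $(0,k)$. Also, $\langle\om,x_1\rangle=\langle\partial_\theta\om,x_2\rangle=0$. Hence
\[
\Pi g:=g-I^{-1}\big(\langle g,x_2\rangle\,\om+\langle g,x_1\rangle\,\partial_\theta\om\big)
\]
defines a bounded map from $L^2_0(\D)$ to $Z$. Let $y\in Z$ and $h:=\cH y$. By \eqref{H}, $h$ is orthogonal to $\om$ and $\partial_\theta\om$, so $\|h\|^2=\langle\cH y,\Pi h\rangle$. By Lemma \ref{lem:sign}, the form $\langle\cH\cdot,\cdot\rangle$ satisfies the Cauchy--Schwarz inequality on $Z$. Thus
\[
\|h\|^4\le\langle\cH y,y\rangle\,\langle\cH\Pi h,\Pi h\rangle\le\|\cH\|\,\|\Pi\|^2\,\langle\cH y,y\rangle\,\|h\|^2 .\qedhere
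\]
\end{proof}

\subsection{The homogeneous evolution}
The next lemma is the core of both theorems.

\begin{lem}\label{lem:growth}
There is $C>0$ such that, for all $f\in L^2_0(\D)$ and $t\in\R$,
\begin{equation}\label{growth}
\|\cH e^{t\sL}f\|\le C\|f\|,\qquad \|e^{t\sL}f\|\le(1+C|t|)\|f\| .
\end{equation}
\end{lem}
\begin{proof}
By density we may assume that $0\neq f\in{\rm Dom}(\sL)$. Then $w(t):=e^{t\sL}f$ is $C^1$ in time and never zero. The energy is conserved, since $\frac{\rm d}{{\rm d}t}\langle\cH w,w\rangle=2\Re\langle\cJ\cH w,\cH w\rangle=0$.

The increment $y:=w(t)-f=\int_0^t\sL w(s)\dd s$ lies in $Z$ by Lemma \ref{lem:sym}. Expanding the identity $\langle\cH(f+y),f+y\rangle=\langle\cH f,f\rangle$ and using Lemma \ref{lem:CS}, we get
\[
\|\cH y\|^2\le M\langle\cH y,y\rangle=-2M\Re\langle\cH y,f\rangle\le2M\|\cH y\|\,\|f\| .
\]
Hence $\|\cH w(t)\|\le(2M+\|\cH\|)\|f\|$, which is the first estimate.

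For the second, skew-adjointness gives $\Re\langle\cJ w,w\rangle=\Re\langle\cJ\cK w,\cK w\rangle=0$. Therefore
\[
\|w\|\,\frac{\rm d}{{\rm d}t}\|w\|=\Re\langle\cJ\cK w,w\rangle=\Re\langle\cJ\cK w,\cH w\rangle .
\]
It follows that $\big|\frac{\rm d}{{\rm d}t}\|w\|\big|\le\|\cJ\cK\|\,\|\cH w\|\le C\|f\|$, and we integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{growth}, the integrals $\int_0^\infty e^{-\lambda t}e^{\pm t\sL}\dd t$ converge for $\Re\lambda>0$. They are the inverses of $\lambda\mp\sL$, so the spectrum lies in $\im\R$.

Let $\lambda\in\im\R$, $f_1\in{\rm Ker}(\sL-\lambda)^2$ and $f_0:=(\sL-\lambda)f_1$. Then $e^{t\sL}f_1=e^{\lambda t}(f_1+tf_0)$, and the first estimate in \eqref{growth} forces $\cH f_0=0$. Hence $\lambda f_0=\cJ\cH f_0=0$. If $\lambda\ne0$, this gives $f_0=0$, which proves point 1.

If $\lambda=0$, then $f_0=\sL f_1\in Z$, and Lemma \ref{lem:sign} gives $f_0=\alpha\,\partial_1\om+\beta\,\partial_2\om+\gamma J_0(kr)$. We pair this identity with $\om^2$. Since $\cJ\om^2=0$, we have $\langle f_0,\om^2\rangle=0$. On the other hand, using $sJ_0=(sJ_1)'$ and integrating by parts,
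\begin{equation}\label{Casimir}
\langle\partial_j\om,\om^2\rangle=0,\qquad
\langle J_0(kr),\om^2\rangle=\frac{\pi A^2}{k^2}\int_0^k(sJ_1)'J_1^2\dd s=\frac{2\pi A^2}{3k^2}\int_0^kJ_1^3\dd s>0 .
\end{equation}
So $\gamma=0$, and \eqref{L} shows that $f_1-\alpha\om+\beta\,\partial_\theta\om\in{\rm Ker}(\sL)$. Conversely, $\om$ and $\partial_\theta\om$ lie in ${\rm Ker}(\sL^2)$, and their images under $\sL$ are linearly independent. This proves point 2 for $n=2$.

Finally, if $\sL^3f=0$, then $e^{t\sL}f=f+t\sL f+\frac12t^2\sL^2f$, and the second estimate in \eqref{growth} forces $\sL^2f=0$. Thus ${\rm Ker}(\sL^n)={\rm Ker}(\sL^2)$ for all $n\ge2$.
\end{proof}

\subsection{Growth of general solutions}
We now insert Lemma \ref{lem:growth} into \eqref{Duhamel}.

\begin{proof}[Proof of Theorem \ref{thm1}]
In \eqref{split}, the terms $\widetilde w(t)$ and $b(t)$ are orthogonal in $L^2(\R^2)$, and $\|b(t)\|$ is constant. In particular $\|\widetilde w(0)\|\le\|w_0\|$. Also, $|\mu|\le\|w_0\|$. Since $\|w_{ext}(s)\|_X$ is constant, \eqref{growth} gives $\|R(t)\|\le C(t+t^2)\|w_{ext}(0)\|_X$.

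Therefore \eqref{Duhamel} and \eqref{growth} yield $\|\widetilde w(t)\|\le\|\widetilde w(0)\|+\rho$, where $\rho$ is the term $C[\,\cdots]$ in \eqref{upper}. Then
\[
\|w(t)\|^2\le\|b(0)\|^2+\big(\|\widetilde w(0)\|+\rho\big)^2\le\big(\|w_0\|+\rho\big)^2,
\]
which is \eqref{upper}.

If $w_0$ vanishes outside $\D$, then $R=0$. With $c:=\frac14\|\partial_2\om\|$, \eqref{Duhamel} gives
\[
\|w(t)\|\ge\|\widetilde w(t)\|\ge c|\mu|\,t^2-C(1+t)\|w_0\| .
\]
After enlarging $C$, this implies \eqref{lower} for $t\ge1$. For $t\le1$, the right-hand side of \eqref{lower} is nonpositive as soon as $C>c$.

Finally, $w_0=\om$ has $\mu=0$, and by \eqref{L} its solution is $w(t)=\om+t\,\partial_1\om$.
\end{proof}

We close with two complements, which are not needed for the theorems.

\begin{rmk}
Orbits in $L^2_0(\D)$ are bounded modulo infinitesimal translations:
\[
{\rm dist}\big(e^{t\sL}f,\ \spn\{\partial_1\om,\partial_2\om\}\big)\le C\|f\|\qquad\text{for all }t\in\R .
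\]
Indeed, ${\rm Ker}(\cH)\subseteq Z$ by \eqref{H}, so ${\rm Ker}(\cH)\subseteq{\rm K}$ by Lemma \ref{lem:sign}. Since $\cK$ is compact, ${\rm dist}(g,{\rm K})\le C\|\cH g\|$ for all $g\in L^2_0(\D)$. By \eqref{growth}, $e^{t\sL}f$ therefore stays within $C\|f\|$ of ${\rm K}$. By \eqref{Casimir}, the coefficient of $J_0(kr)$ is then controlled by the conserved quantity $\langle e^{t\sL}f,\om^2\rangle$.
\end{rmk}

\begin{rmk}
For every $w_0\in X$, whatever its support, $t^{-2}w(t)\to\frac\mu4\partial_2\om$ in $L^2$ as $t\to+\infty$. So the growth is quadratic if and only if $\mu\ne0$.

To see this, note that outside $\D$ we have $u_{eq}=\nabla\Phi$ with $\Phi=(r+r^{-1})\cos\theta$. Along an exterior streamline with $\psi_{eq}\neq0$, the quantity $\frac{\rm d}{{\rm d}t}\Phi=|u_{eq}|^2$ is bounded below by a positive constant. Hence almost every exterior trajectory tends to infinity, and $w_{ext}(s)\to0$ in $L^1_{loc}$ by dominated convergence. Splitting the kernel in \eqref{Euler} at distances $\delta$ and $\delta^{-1}$, with $0<\delta<1$, gives
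\[
\|u[w_{ext}(s)]\|_{L^\infty(\D)}\le C(\delta^{1-2/p}+\delta)\|w_0\|_X+\delta^{-1}\|w_{ext}(s)\|_{L^1(|x|\le1+1/\delta)} .
\]
Thus $\|\cB w_{ext}(s)\|\to0$, and $\|R(t)\|=o(t^2)$ by \eqref{growth}. The claim follows from \eqref{Duhamel}.
\end{rmk}

\end{document}
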